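# The Rajchman algebra of a connected Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Lie groups, and all almost connected groups, whose Fourier algebra $A(G)$ equals their Rajchman algebra $B_0(G)$. The criterion is geometric: the coadjoint stabilizers must be compact outside finitely many hyperplanes. These groups are amenable but need not be of type I. We also determine all connected Lie groups for which the functions with a power in $A(G)$ are dense in $B_0(G)$. This settles a conjecture of Figà-Talamanca and Picardello: it holds for real algebraic groups and fails in general.

## 1. Introduction

Let $G$ be a locally compact group. Let $B(G)$ be the algebra of coefficients of its unitary representations, $A(G)$ the ideal of coefficients of the regular representation $\lambda_G$, and $B_0(G)=B(G)\cap C_0(G)$. There are two classical questions about the inclusion $A(G)\subseteq B_0(G)$.

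### When are the algebras equal?

The first question, posed explicitly in [K1], is when
$$A(G)=B_0(G).\tag{$\star$}$$
Equality fails for non-compact abelian groups [HZ] and nilpotent groups [K2]. For second countable groups it forces $\lambda_G$ to be completely reducible [FT, BT2], so it fails for non-compact connected unimodular groups [Ba]. Complete reducibility is not sufficient [BT1, K2].

Equality holds for the $ax+b$ group [Kh], for rank one minimal parabolic groups [K1], and for a family of four-dimensional groups [K2]. The most general known sufficient condition is Knudby's [K2, Theorem 8.2]: $G$ is second countable, of type I, and satisfies (c) below. To my knowledge no characterization was known, even for simply connected solvable groups.

For a connected Lie group $G$, let $T$ be its largest central torus. Let $G_\ell$ denote the coadjoint stabilizer of $\ell\in\mathfrak g^*$. For $\chi\in\widehat T$ put
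$$\mathfrak g^*_\chi=\{\ell:\ \chi(\exp X)=e^{i\ell(X)}\text{ for }X\in\mathfrak t\},\qquad \Sigma=\{\ell:\ G_\ell\text{ is not compact}\}.$$

**Theorem A.** *For a connected Lie group $G$ the following are equivalent.*

* (a) $A(G)=B_0(G)$.
* (b) *For each $\chi\in\widehat T$, the set $\Sigma\cap\mathfrak g^*_\chi$ lies in a finite union of proper affine subspaces of $\mathfrak g_\chi^*$.*
* (c) *There is a countable family of non-compact closed subgroups such that every irreducible representation is trivial on one of them or is contained in $\lambda_G$.*

*If $T$ is trivial, they are also equivalent to:*

* (d) *$\mathfrak g$ has finitely many abelian minimal ideals, and $G_\ell$ is compact whenever $\ell$ is non-zero on each of them.*

**Theorem B.**

1. *A Lie group satisfies $(\star)$ if and only if it has finitely many components and its identity component satisfies $(\star)$. An almost connected group satisfies $(\star)$ if and only if all its Lie quotients by compact normal subgroups do.*
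2. *Lie groups and almost connected groups satisfying $(\star)$ are amenable.*
3. *A simply connected solvable Lie group, with Lie algebra basis $(X_i)$, satisfies $(\star)$ if and only if $D(\ell)=\det\big(\ell([X_i,X_j])\big)$ is a non-zero product of real linear forms.*
4. *Some connected Lie group satisfying $(\star)$ is not of type I. Property $(\star)$ is not preserved by central extensions by a circle.*
5. *Property $(\star)$ is preserved by finite direct products of arbitrary locally compact groups.*

Parts 4 and 5 answer Questions 1 and 2 of [K2], and part 4 disproves the suspected converse of [K2, Lemma 5.1]. Part 2 answers Question 3 of [K2] for Lie groups and almost connected groups. I do not settle that question for totally disconnected groups.

### When are they equal up to taking powers?

Put $A_r(G)=\{u\in B(G):u^k\in A(G)\text{ for some }k\}$. This is an ideal contained in $B_0(G)$. Figà-Talamanca and Picardello [FP] showed that it is not dense if $G$ has non-compact centre or is non-compact nilpotent. Their conjecture, as recorded in [Th, Conjecture 4.4], is that it is dense for every connected Lie group with compact centre and no non-compact nilpotent direct factor.

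Density was known for semisimple groups with finite centre [Co], certain compact extensions of nilpotent groups [LM], and certain real algebraic groups [Ma]. See also [KLU].

**Theorem C.** *For a connected Lie group $G$ the following are equivalent.*

* (a) *$A_r(G)$ is dense in $B_0(G)$.*
* (b) *The Gelfand spectrum of $B_0(G)$ is $G$.*
* (c) *The adjoint representation of $G/T$ is a proper map; that is, $G/T$ has finite centre and closed adjoint group.*

*In particular, the conjecture holds for identity components of real linear algebraic groups, and fails for the Mautner group.*

The reduction through abelian and Heisenberg normal subgroups used below comes from Mackey's theory and the orbit method [Mac, Du]. The use of the Mautner phenomenon and of tensor powers to control coefficients goes back to Howe and Moore [HM].

## 2. Preliminaries

Representations are unitary and strongly continuous. A representation is *subregular* if it is contained in a multiple of $\lambda_G$. It is $C_0$ if its coefficients vanish at infinity. Both properties can be tested on cyclic subrepresentations, so for second countable groups we work on separable Hilbert spaces. We use the following known facts.

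**(F1)** Property $(\star)$ holds if and only if every $C_0$ representation is subregular (see [K2, §2]).

**(F2)** Being subregular and being $C_0$ are preserved by restriction to, and induction from, closed subgroups. They are unaffected by inflation from a quotient by a compact normal subgroup. Hence $(\star)$ passes to open subgroups and to such quotients, and from an open subgroup of finite index to the whole group.

**(F3)** Let $G$ be second countable. Then a family of pairwise disjoint non-zero subregular representations is countable. Consequently, a direct integral of irreducible subregular representations is a direct sum of such representations.

**(F4)** If $G$ is second countable and satisfies $(\star)$, then $\lambda_G$ is completely reducible [BT2].

**(F5)** Let $G$ be a connected Lie group and let $\operatorname{ad}X$ be nilpotent. Every vector fixed by $\exp\mathbb RX$ is fixed by the analytic subgroup of the ideal generated by $[X,\mathfrak g]$. This is a case of Moore's theorem [Mo].

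We also use standard Lie theory. The ideal
$$\mathfrak u(\mathfrak g)=[\mathfrak g,\operatorname{rad}\mathfrak g]=[\mathfrak g,\mathfrak g]\cap\operatorname{rad}\mathfrak g$$
annihilates all finite-dimensional simple modules, and vanishes exactly when $\mathfrak g$ is reductive. An extension with vector kernel and compact quotient splits. Maximal tori of a connected Lie group are conjugate, and their fundamental groups surject onto that of the group.

## 3. An orbit criterion for central extensions

A *marked group* is a second countable Lie group $E$ with a distinguished central circle $\mathbb T=\exp\mathbb RZ$, where $\exp tZ=e^{it}$. Write $\bar E=E/\mathbb T$ and $\mathfrak e_1^*=\{\ell\in\mathfrak e^*:\ell(Z)=1\}$.

A representation is *genuine* if each $z\in\mathbb T$ acts as the scalar $z$. The genuine part of $\lambda_E$ is $\rho_E=\operatorname{Ind}_{\mathbb T}^E(\mathrm{id})$. We compare two properties.

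* **(R)** Every genuine representation is subregular.
* **(P)** Every $\ell\in\mathfrak e^*_1$ has compact stabilizer.

Call a Lie algebra element $X$ *compact* if $\exp\mathbb RX$ is relatively compact. Call a connected Lie group $L$ *tame* if $\mathfrak u(\mathfrak l)$ contains no non-zero compact element. A compact ad-nilpotent element is central. Hence a connected Lie group without non-trivial central tori is tame.

**Lemma 1.** *Let $L$ be tame and let $\mathfrak v\subseteq\mathfrak u(\mathfrak l)$ be an abelian ideal of $\mathfrak l$. Then $V=\exp\mathfrak v$ is a closed vector group, and $L_1/V$ is tame for every closed connected subgroup $L_1\supseteq V$.*

*Proof.* The closure of $V$ is $C\times\mathbb R^m$ with $C$ a torus, and $\mathfrak v\cap\mathfrak c=0$. This proves the first assertion.

Tori of $L_1/V$ lift to $L_1$. So a compact element of $\mathfrak u(\mathfrak l_1/\mathfrak v)$ lifts to a compact $X\in\mathfrak u(\mathfrak l_1)+\mathfrak v$. Both summands annihilate the composition factors of the $\mathfrak l_1$-module $\mathfrak l$. Thus $X$ is ad-nilpotent, hence central in $\mathfrak l$. As $X\in[\mathfrak l,\mathfrak l]$, we get $X\in\mathfrak u(\mathfrak l)$, so $X=0$. ∎

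In the next two lemmas, $E$ is a connected marked group and $V\supseteq\mathbb T$ is a closed normal subgroup with $V/\mathbb T\cong\mathbb R^d$.

If $V$ is abelian, its genuine characters are $e_\xi(\exp Y)=e^{i\xi(Y)}$ for $\xi\in\mathfrak v_1^*$. Then $V=\mathbb T\times B$, where $B=\ker e_\xi$ is a vector group. Let $E_\xi$ be the stabilizer of $\xi$, and let $E^\xi$ be the marked group $E_\xi/B$.

**Lemma 2.** *Let $V$ be abelian and $\xi\in\mathfrak v_1^*$.*

1. *If $E\xi$ is not open in $\mathfrak v^*_1$, then $\operatorname{Ind}_V^Ee_\xi$ is not subregular, and every $\ell\in\mathfrak e_1^*$ extending $\xi$ has non-compact stabilizer.*
2. *Suppose $E\xi$ is open. Then $E^\xi$ has (R) if and only if every representation of $E$ whose $V$-spectral measure is carried by $E\xi$ is subregular. It has (P) if and only if every $\ell$ extending $\xi$ has compact stabilizer.*

*Proof.* A subregular representation has absolutely continuous $V$-spectral measure, and a non-open orbit is a null set. This gives the first assertion of 1.

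If $E\xi$ is open, the imprimitivity theorem shows that induction from $E_\xi$ is an equivalence from genuine representations of $E^\xi$ to representations of $E$ carried by $E\xi$. It sends $\rho_{E^\xi}$ to $\operatorname{Ind}_V^Ee_\xi$. The part of $\lambda_E=\int^\oplus_{\widehat V}\operatorname{Ind}_V^E\eta\,d\eta$ carried by $E\xi$ is a non-zero multiple of $\operatorname{Ind}_V^Ee_\xi$. So the equivalence preserves subregularity in both directions.

Now let $\ell$ extend $\xi$. For $Y\in\mathfrak b$,
$$\exp Y\cdot\ell=\ell+\delta(Y),\qquad\delta(Y)=\xi([\,\cdot\,,Y]).$$
The image of the linear map $\delta$ is $\mathfrak e_\xi^\perp$, which has dimension $\dim E\xi$. If the orbit is not open, $\exp(\ker\delta)$ is a closed non-compact subgroup of $E_\ell$.

If the orbit is open, $B$ acts simply transitively on $\ell+\mathfrak e_\xi^\perp$. Hence $E_\ell$ maps isomorphically onto the stabilizer in $E^\xi$ of the functional induced by $\ell|_{\mathfrak e_\xi}$. Every element of $(\mathfrak e^\xi)_1^*$ arises in this way. ∎

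**Lemma 3.** *Suppose the centre of $V$ is $\mathbb T$. There is a connected marked group $E'$ with $\bar E'\cong E/V$ which has (R), respectively (P), if and only if $E$ does.*

*Proof.* The Heisenberg group $V$ acts transitively on $\mathfrak v_1^*$ with stabilizer $\mathbb T$. Fix $f\in\mathfrak v_1^*$ and put $F=E_f$. Then $E=VF$ and $V\cap F=\mathbb T$, and $F$ acts symplectically on $\ker f$.

Let $p:\tilde F\to F$ be the pullback of the metaplectic double cover, with kernel $\{1,\epsilon\}$. The circle $\mathbb T$ lifts canonically to $\tilde F$. Put $E'=\tilde F/\langle(-1)\epsilon\rangle$. Then $\bar E'=F/\mathbb T\cong E/V$.

Let $\sigma$ be the Schrödinger representation of $V$. Let $\omega$ be the Weil representation of $\tilde F$, so that $\omega|_{\mathbb T}=1$ and $\omega(\epsilon)=-1$. By the Stone–von Neumann theorem,
$$\tau\mapsto\pi_\tau,\qquad \pi_\tau(v\,p(h))=\sigma(v)\omega(h)\otimes\tau(h),$$
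is an equivalence from genuine representations of $E'$ to those of $E$. By the tensor product formula for induction, applied on $V\rtimes\tilde F$, it sends $\rho_{E'}$ to $\operatorname{Ind}_V^E\sigma$. Since $\rho_E$ is a multiple of $\operatorname{Ind}_V^E\sigma$, the assertion about (R) follows.

Every element of $\mathfrak e_1^*$ is conjugate to an extension of $f$. The extensions of $f$ have their stabilizers in $F$, and restriction identifies them $F$-equivariantly with $\mathfrak f_1^*=(\mathfrak e')_1^*$. This proves the assertion about (P). ∎

**Lemma 4.** *Let $E$ be connected and marked, with $\mathfrak e=\mathfrak z\oplus\mathfrak l$, where $\mathfrak z$ is central and $\mathfrak l$ is semisimple and non-compact. Then (P) fails. Moreover, $E$ has a genuine, non-subregular representation on which the Casimir element of $\mathfrak l$ acts as a non-zero scalar.*

*Proof.* A functional vanishing on $\mathfrak l$ is fixed by $E$, so (P) fails.

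Let $MAN$ be the preimage of a minimal parabolic subgroup of the adjoint group. Fix a genuine irreducible representation $\sigma$ of $M$. The Casimir element acts on the unitary principal series $\operatorname{Ind}_{MAN}^E(\sigma\otimes e^{i\nu}\otimes1)$ as $c_\sigma-|\nu|^2$. Different values give disjoint representations. By (F3), only countably many values come from subregular ones. ∎

**Proposition 5.** *If $E$ is connected and marked and $\bar E$ is tame, then (R) and (P) are equivalent.*

*Proof.* We use induction on $\dim E$.

*Case 1: $\mathfrak u(\bar{\mathfrak e})\ne0$.* Choose a minimal ideal $\bar{\mathfrak v}$ of $\bar{\mathfrak e}$ inside $\mathfrak u(\bar{\mathfrak e})$. It is abelian. By Lemma 1, $\bar V=\exp\bar{\mathfrak v}$ is a closed vector group. Let $V$ be its preimage in $E$. The bracket of $\mathfrak v$ defines an invariant alternating form on $\bar{\mathfrak v}$, which by minimality is zero or non-degenerate.

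If the form is non-degenerate, apply Lemma 3 and induction. The group $E/V$ is tame by Lemma 1.

If the form is zero, apply Lemma 2. If some orbit in $\mathfrak v_1^*$ is not open, both properties fail. Otherwise $E$ is transitive on the affine space $\mathfrak v_1^*$, so $E_\xi$ is connected. Each property for $E$ is then equivalent to the same property for $E^\xi$. Since $E_\xi/V$ is tame by Lemma 1, induction applies.

*Case 2: $\bar{\mathfrak e}$ is reductive and the connected centre of $\bar E$ is non-compact.* Take a closed central subgroup $\bar V\cong\mathbb R$. Its preimage $V$ is abelian, and we argue as in the previous paragraph. A Levi factor acts trivially on $\mathfrak v$, so it lies in $\mathfrak e_\xi$. Thus $E_\xi/V$ is reductive, and therefore tame.

*Case 3: $\bar{\mathfrak e}$ is reductive and the connected centre of $\bar E$ is compact.* Its preimage is a normal torus, hence central. Either $E$ is compact and both properties hold, or both fail by Lemma 4. ∎

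## 4. Connected components

Say that a second countable Lie group $H$ satisfies **(W)** if $H^0C_H(S)$ has finite index in $H$. Here $S$ is a maximal torus of $H^0$ and $C_H(S)$ is its centralizer. By conjugacy of maximal tori, $H=H^0N_H(S)$. So (W) holds if $N_H(S)/C_H(S)$ is finite.

**Lemma 6.** *Let $H$ satisfy (W). Then $H/H^0$ is finite in each of the following cases.*

1. *$H^0$ has an irreducible subregular representation $\tau$ such that $\operatorname{Ind}_{H^0}^H\tau$ has an irreducible subrepresentation.*
2. *$H$ is marked and has (R) or (P).*

*Proof.* 1. The automorphisms of $\mathfrak h$ fixing $\mathfrak s$ pointwise form a real algebraic group $\mathcal A$, which has finitely many components. They integrate to $H^0$, because $\pi_1(S)\to\pi_1(H^0)$ is onto.

The group $\mathcal A$ acts continuously on $L^2(H^0)$ and permutes the mutually orthogonal isotypic subspaces. Hence $\mathcal A^0$ fixes the class of $\tau$. By (W), the stabilizer $H_\tau$ of this class has finite index in $H$.

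By Mackey's theory, the commutant of $\operatorname{Ind}_{H^0}^H\tau$ is a twisted group von Neumann algebra of $\Gamma=H_\tau/H^0$. It is finite and has a minimal projection, so it has a non-zero finite-dimensional summand. If $\Gamma$ were infinite, the canonical unitaries $u_\gamma$ would tend weakly to zero. This is impossible on that summand.

2. Under (R), take any genuine irreducible $\tau$ of $H^0$. Its induced representation is subregular and, by (F3), completely reducible. Restriction to $H^0$ shows that $\tau$ is subregular, so part 1 applies.

Under (P), put $C=C_H(S)$. Choose an $S$-fixed $\ell_0\in\mathfrak h_1^*$ by averaging. The $S$-fixed functionals agreeing with $\ell_0$ on $\mathfrak s$ form a $C$-invariant affine subspace $F\subseteq\mathfrak h_1^*$ of dimension $\dim C-\dim S$.

For $\ell\in F$, the compact connected group $C_\ell^0$ has $S$ as a central maximal torus, so it equals $S$. Thus every $C^0$-orbit in $F$ is open, and $C^0$ is transitive. Hence $C=C^0C_{\ell_0}$ has finitely many components. By (W), so does $H$. ∎

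**Lemma 7.** *Let $E$ be connected and marked, and suppose $\bar E$ has no non-trivial central torus. If $H\supseteq\mathbb T$ is a closed subgroup and $B$ is a closed normal vector subgroup of $H$, then $H/B$ satisfies (W).*

*Proof.* Let $S$ be a maximal torus of $H^0$. The finitely many weights of $S/\mathbb T$ on $\bar{\mathfrak e}_{\mathbb C}$ have finite common kernel, and $N_H(S)$ permutes them. So a subgroup of finite index in $N_H(S)$ acts trivially on $S/\mathbb T$.

For $g$ in this subgroup, $gsg^{-1}=s\,c(s)$ for a character $c:S\to\mathbb T$. Conjugation by $g$ is homotopic to the identity of $E$, so the composite
$$\pi_1(S)\xrightarrow{c_*}\pi_1(\mathbb T)\to\pi_1(E)$$
is zero. The second map is injective since $\pi_2(\bar E)=0$. Thus $c=1$, and $H$ satisfies (W).

Since tori lift through $B$, the image of $S$ is a maximal torus of $(H/B)^0$. So $H/B$ satisfies (W) too. ∎

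## 5. Proof of Theorem A

**Lemma 8.** *Let $E$ be connected and marked. Suppose $\operatorname{Ad}:E\to GL(\mathfrak e)$ is proper and $\mathfrak e$ has centre $\mathbb RZ$. Let $\pi$ be a genuine representation that is not $C_0$. Then some non-zero vector is fixed by the analytic subgroup of a minimal ideal that is either non-compact simple, or abelian and non-central.*

*Proof.* Choose $g_n\to\infty$ with $\pi(g_n)\to Q\neq0$ weakly. Passing to inverses and to a subsequence if necessary, assume $\|\operatorname{Ad}g_n\|\to\infty$. After a further subsequence, there are $Y_n\to0$ with $\operatorname{Ad}(g_n)Y_n\to X\ne0$. The eigenvalues of $\operatorname{ad}X$ are limits of those of $\operatorname{ad}Y_n$, so $\operatorname{ad}X$ is nilpotent.

Taking weak limits in
$$\pi(\exp t\operatorname{Ad}(g_n)Y_n)\,\pi(g_n)=\pi(g_n)\,\pi(\exp tY_n)$$
gives $\pi(\exp tX)Q=Q$. Since $\pi$ is genuine, $X$ is not central.

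By (F5), the range of $Q$ is fixed by the analytic subgroup of the non-zero ideal $\mathfrak j$ generated by $[X,\mathfrak e]$. Take a minimal ideal inside $\mathfrak j$. It is not central, since $\pi$ is genuine. It is not compact simple, since $X$, and therefore $\mathfrak j$, centralizes every compact simple ideal. ∎

Now let $E$ be connected and marked, and suppose $\bar E$ has no non-trivial central torus. Let $\mathcal M$ be the set of abelian non-central minimal ideals of $\mathfrak e$, and let $\mathfrak w$ be their sum.

The ideal $\mathfrak w$ is abelian, and it is a semisimple $\mathfrak e$-module without trivial constituents. Thus $Z\notin\mathfrak w$ and $\mathfrak w=[\mathfrak e,\mathfrak w]\subseteq\mathfrak u(\mathfrak e)$. By Lemma 1, $V=\mathbb T\times\exp\mathfrak w$ is closed and $\exp\mathfrak w$ is a vector group. We identify $\mathfrak v_1^*$ with $\mathfrak w^*$.

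Let $\Sigma_1$ be the set of $\ell\in\mathfrak e_1^*$ with non-compact stabilizer. For $\mathfrak m\in\mathcal M$, the set $F_{\mathfrak m}=\{\ell\in\mathfrak e_1^*:\ell|_{\mathfrak m}=0\}$ is a non-empty proper affine subspace. It is fixed pointwise by $\exp\mathfrak m$, so it lies in $\Sigma_1$.

**Proposition 9.** *In this setting, consider the following conditions.*

* (i) *$\rho_E$ is completely reducible, and every genuine $C_0$ representation is subregular.*
* (ii) *$\mathcal M$ is finite, and every genuine representation in which no $\exp\mathfrak m$, $\mathfrak m\in\mathcal M$, fixes a non-zero vector is subregular.*
* (iii) *$\mathcal M$ is finite and $\Sigma_1=\bigcup_{\mathfrak m\in\mathcal M}F_{\mathfrak m}$.*
* (iv) *$\Sigma_1$ lies in a finite union of proper affine subspaces of $\mathfrak e_1^*$.*

*Then* (i) $\Rightarrow$ (ii) $\Leftrightarrow$ (iii) $\Leftrightarrow$ (iv).

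*Proof.* **(i) $\Rightarrow$ (ii).**

*Step 1: $\operatorname{Ad}$ is proper.* Otherwise there are $g_n\to\infty$ such that $\operatorname{Ad}g_n$ converges in $GL(\mathfrak e)$. Suitable quotients $h_n=g_n^{-1}g_{m(n)}$ satisfy $h_n\to\infty$ and $\operatorname{Ad}h_n\to1$. Conjugation by $h_n$ then tends pointwise to the identity. So $\lambda(h_n)r(h_n)\to1$ strongly on $L^2(E)$, where $r$ is the right regular representation.

On the isotypic subspace of an irreducible $\pi\subseteq\rho_E$, these operators have the form $\pi(h_n)\otimes\pi'(h_n)$. They tend weakly to zero because $\pi$ is $C_0$. This is a contradiction.

In particular, the centre of $E$ is compact, so the centre of $\mathfrak e$ is $\mathbb RZ$.

*Step 2: there is no non-compact simple ideal.* Suppose $\mathfrak e=\mathfrak l\oplus\mathfrak e'$ is a sum of ideals with $\mathfrak l$ non-compact simple. The identity component $L$ of the centralizer of $\mathfrak e'$ is closed and normal. It has Lie algebra $\mathfrak l\oplus\mathbb RZ$, and its adjoint representation is proper.

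The non-subregular representation $\tau$ of $L$ given by Lemma 4 is $C_0$ by Lemma 8. So $\operatorname{Ind}_L^E\tau$ is $C_0$, hence subregular. Its restriction to $L$ is a multiple of $\tau$, because $E$ acts on $L$ by inner automorphisms. This is a contradiction.

By Lemma 8, every representation as in (ii) is therefore $C_0$, and so it is subregular.

*Step 3: $\mathcal M$ is finite.* Otherwise there are distinct $\mathfrak m,\mathfrak m'\in\mathcal M$ and a module isomorphism $\varphi:\mathfrak m\to\mathfrak m'$. The graphs $\mathfrak m_t=\{Y+t\varphi Y:Y\in\mathfrak m\}$ are distinct members of $\mathcal M$.

Fix an inner product on $\mathfrak w^*$. Let $\mu_t$ be Gaussian measure on $\mathfrak m_t^\perp\subseteq\mathfrak w^*$, and put $\mu=\int_0^1\mu_t\,dt$. For $\mathfrak n\in\mathcal M$ we have $\mu_t(\mathfrak n^\perp)=0$ unless $\mathfrak n=\mathfrak m_t$. Hence $\mu(\mathfrak n^\perp)=0$.

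Let $\pi$ be induced from the genuine representation of $V$ on $L^2(\mu)$. No $\exp\mathfrak n$ fixes a non-zero vector of $\pi$. So $\pi$ is subregular, and it has an irreducible subrepresentation $\pi_0$.

The sets $\mathfrak m_t^\perp\setminus\mathfrak m'^\perp$ are disjoint and $E$-invariant, and their union carries the spectral measure of $\pi$. The parameter $t$ thus defines a bounded operator commuting with $\pi(E)$ and belonging to $\pi(V)''$. By Schur's lemma it is a scalar $t_0$ on $\pi_0$. Then $\exp\mathfrak m_{t_0}$ acts trivially in $\pi_0$, a contradiction.

**(ii) $\Leftrightarrow$ (iii).** Assume $\mathcal M$ is finite, and put $\Omega=\mathfrak w^*\setminus\bigcup\mathfrak m^\perp$. The representations in (ii) are exactly those whose spectral measure is carried by $\Omega$. If some orbit in $\Omega$ is not open, both conditions fail by Lemma 2.

Otherwise $\Omega$ is a countable union of open orbits. By Lemma 2 it suffices to show that (R) and (P) are equivalent for $H=E^\xi$, where $\xi\in\Omega$.

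By Lemmas 6 and 7, either property forces $H/H^0$ to be finite. When $H/H^0$ is finite, each property for $H$ is equivalent to the same property for $H^0$, using (F2) for (R). Finally, $H^0/\mathbb T$ is tame by Lemma 1, so Proposition 5 applies.

**(iii) $\Rightarrow$ (iv)** is clear.

**(iv) $\Rightarrow$ (iii).** Some stabilizer is compact, so again the centre of $\mathfrak e$ is $\mathbb RZ$.

By noetherianity there is a smallest finite union of affine subspaces containing $\Sigma_1$. It is $E$-invariant. Since $E$ is connected, each of its components $Y_1,\dots,Y_s$ is invariant. The annihilator of $Y_j$ in $\mathfrak e$ is thus a non-zero ideal not containing $Z$. Choose a minimal ideal $\mathfrak m_j$ in it. Then $\mathfrak m_j$ is simple or belongs to $\mathcal M$.

Suppose $\mathfrak e=\mathfrak l\oplus\mathfrak e'$ with $\mathfrak l$ a non-compact simple ideal. Take a non-zero nilpotent $X\in\mathfrak l$. The fixed set of $\exp\mathbb RX$ in $\mathfrak e_1^*$ is $U\times(\mathfrak e')_1^*$ for a non-zero subspace $U\subseteq\mathfrak l^*$. This affine space lies in $\Sigma_1$, hence in some $Y_j$. But its annihilator is a proper subspace of $\mathfrak l$ and cannot contain $\mathfrak m_j$. So all simple ideals are compact.

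Write $\mathfrak e=\mathfrak k\oplus\mathfrak e'$, where $\mathfrak k$ is the sum of the simple ideals and $\mathfrak e'$ is its centralizer. Compactness of $E_\ell$ depends only on $\ell|_{\mathfrak e'}$. Given $\ell\in\Sigma_1$, change it on $\mathfrak k$ so that it is non-zero on each simple ideal. The new functional still lies in $\Sigma_1$, so it vanishes on some $\mathfrak m_j$. This $\mathfrak m_j$ must belong to $\mathcal M$, and so lies in $\mathfrak e'$. Therefore $\ell\in F_{\mathfrak m_j}$.

Thus $\Sigma_1$ is the union of the $F_{\mathfrak m_j}$ with $\mathfrak m_j\in\mathcal M$. For any $\mathfrak m\in\mathcal M$, the affine space $F_{\mathfrak m}$ lies in one of them, and this forces $\mathfrak m=\mathfrak m_j$. ∎

*Proof of Theorem A.* The group $G/T$ has no non-trivial central torus, because the preimage of such a torus is a normal torus, hence central. For $\chi\in\widehat T$ put
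$$E_\chi=(G\times\mathbb T)/\{(t,\chi(t)^{-1}):t\in T\}.$$
Then $\bar E_\chi=G/T$. Genuine representations of $E_\chi$ correspond to representations of $G$ in which $T$ acts by $\chi$. This correspondence preserves the $C_0$ property, and matches $\rho_{E_\chi}$ with the $\chi$-part of $\lambda_G$. Also $(\mathfrak e_\chi)_1^*\cong\mathfrak g_\chi^*$ as affine $G/T$-spaces.

Thus (b) says that every $E_\chi$ satisfies (iv). By (F1) and (F4), condition (a) implies (i) for every $E_\chi$. So (a) implies (b).

Assume (b). By (ii), an irreducible genuine representation of $E_\chi$ is subregular or trivial on one of the finitely many normal subgroups $\exp\mathfrak m$. These subgroups lie in the commutator subgroup, and so in the image of $G$. Their preimages in $G$, for all $\chi$, form a family as in (c).

Assume (c). Disintegrate a cyclic $C_0$ representation into irreducibles. For each subgroup in the family, the components trivial on it form a null set, since otherwise it would fix a non-zero vector. So almost every component is subregular, and (F3) gives (a).

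If $T$ is trivial, then (b) forces $\mathfrak g$ to have zero centre, and (iii) for $G\times\mathbb T$ gives (d). Clearly (d) implies (b). ∎

## 6. Proof of Theorem B

**Part 1.** By (F2), the first assertion reduces to showing that a Lie group satisfying $(\star)$ has finitely many components. If not, pass to an open subgroup with countably infinitely many components, and divide by the largest central torus of $G^0$.

The weights on $\mathfrak g_{\mathbb C}$ of a maximal torus now have finite common kernel and are permuted by its normalizer. So (W) holds. Both $\lambda_G$ and $\lambda_{G^0}$ are completely reducible, and Lemma 6(1) gives a contradiction.

An almost connected group has arbitrarily small compact normal subgroups $K$ with Lie quotient. In any representation, the subrepresentations on the spaces of $K$-fixed vectors span a dense subspace. The second assertion follows from (F1) and (F2).

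**Part 2.** We may assume that $G$ is a connected Lie group with $T$ trivial. Then (d) holds and $\mathfrak g$ has zero centre.

If $G$ is not amenable, a Levi factor contains $X\neq0$ with $\operatorname{ad}X$ diagonalizable over $\mathbb R$. It has trace zero on every ideal. Let $\mathfrak p\subseteq\mathfrak g^*$ be the sum of the eigenspaces of $X$ with eigenvalue at most zero. By the trace condition, $\mathfrak p$ annihilates no non-zero ideal. By (d), some $\ell\in\mathfrak p$ has compact stabilizer.

As $t\to\infty$, the functionals $\ell_t=\exp(tX)\cdot\ell$ converge to some $\ell_\infty$ with $X\in\mathfrak g_{\ell_\infty}$. Let $2k$ be the rank of $\ell([\cdot,\cdot])$ and let $n=\dim\mathfrak g$. Using a volume form, regard
$$w_t=\ell_t([\cdot,\cdot])^{\wedge k}\qquad(0\le t\le\infty)$$
as an element of $\Lambda^{n-2k}\mathfrak g$. Whenever it is non-zero, it spans the top exterior power of $\mathfrak g_{\ell_t}$.

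The Killing form $\kappa$ is negative definite on $\mathfrak g_{\ell_t}$ for finite $t$. So $\kappa(w_t,w_t)\ne0$ for the induced form on the exterior power. This number is independent of $t$, since $\det\operatorname{Ad}(\exp tX)=1$. Hence $w_\infty\ne0$ and $\mathfrak g_{\ell_t}\to\mathfrak g_{\ell_\infty}$. It follows that $\kappa(X,X)\le0$, whereas $\kappa(X,X)>0$.

**Part 3.** Here $G$ is contractible and has no non-trivial compact subgroup.

Suppose $D$ is a non-zero product of real linear forms. All orbits in $\{D\ne0\}$ are open, so they are the components of this set, which are convex. Their stabilizers are discrete and connected, hence trivial. So (b) of Theorem A holds.

Conversely, assume (d), with abelian minimal ideals $\mathfrak m_1,\dots,\mathfrak m_r$. Being finite in number, they are pairwise non-isomorphic, so their sum $\mathfrak w$ is direct. Each component of $\{\ell:\ell|_{\mathfrak m_j}\neq0\text{ for all }j\}$ is a free open orbit, so it is contractible. This forces $\mathfrak m_j=\mathbb Rz_j$ for all $j$.

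Fix non-zero numbers $c_j$, and put $F=\{\ell:\ell(z_j)=c_j\text{ for all }j\}$. Then $D$ has no zero on $F$, and the centralizer $H$ of $\mathfrak w$ acts transitively on $F$. Every automorphism $\alpha$ of $\mathfrak g$ satisfies
$$D(\ell\circ\alpha)=(\det\alpha)^2D(\ell).$$
For $h\in H$, the semisimple part of $\operatorname{Ad}h$ is an automorphism that fixes $\mathfrak w$ pointwise and preserves a complement. So it fixes a point of $F$, and therefore $(\det\operatorname{Ad}h)^2=1$.

Thus $D$ is constant on every such $F$, so it is a polynomial in the $\ell(z_j)$. It is semi-invariant under $G$, which acts on these variables through all positive diagonal matrices. Hence it is a monomial.

**Part 4.** Fix $\theta_1=1$ and $\theta_2=\sqrt2$. Consider the solvable Lie algebra with basis $A,J,U,Z,X_1,Y_1,X_2,Y_2$ and non-zero brackets
$$[X_j,Y_j]=[J,U]=Z,\qquad [J,X_j]=\theta_jY_j,\qquad [J,Y_j]=-\theta_jX_j,$$
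$$[A,X_j]=X_j,\qquad[A,Y_j]=Y_j,\qquad[A,U]=2U,\qquad[A,Z]=2Z.$$
Expanding along the rows and columns of $Z$, and then of $U$, gives $D(\ell)=4\ell(Z)^8$. So the simply connected group satisfies $(\star)$.

Its quotient by $\exp(\mathbb RU+\mathbb RZ)$ is $\mathbb C^2\rtimes\mathbb R^2$, with action
$$(a,t)\cdot(w_1,w_2)=e^a(e^{it}w_1,e^{i\sqrt2t}w_2).$$
The generic orbits in the dual of $\mathbb C^2$ are not locally closed. By Glimm's criterion this quotient is not of type I, so neither is the group.

Next take the Lie algebra with basis $H,U,X,Y,Z$ and non-zero brackets
$$[H,U]=2U,\quad[H,X]=X,\quad[H,Y]=-Y,\quad[U,Y]=X,\quad[X,Y]=Z.$$
Let $G$ be the quotient of the simply connected group by $\langle\exp2\pi Z\rangle$, so that $T=\exp\mathbb RZ$. The determinant of $\ell([\cdot,\cdot])$ on $\mathfrak g/\mathfrak t$ is
$$\big(2\ell(U)\ell(Z)-\ell(X)^2\big)^2.$$
Putting $\ell(Z)=0$ and using part 3 shows that $G/T$ satisfies $(\star)$. On $\ell(Z)=1$, the set $\Sigma$ contains the parabolic cylinder $2\ell(U)=\ell(X)^2$. This lies in no finite union of affine hyperplanes, so $G$ fails $(\star)$.

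**Part 5.** First let $G_1,G_2$ be second countable and satisfy $(\star)$. Let $\pi$ be a $C_0$ representation of $G_1\times G_2$. Its restriction to $G_1$ is subregular, hence completely reducible by (F4). So $\pi=\bigoplus_i\sigma_i\boxtimes\tau_i$, with each $\sigma_i$ irreducible and subregular. Each $\tau_i$ is $C_0$, hence subregular. Therefore $\pi$ is subregular.

In general, $u\in B_0(G_1\times G_2)$ is supported in a product $O_1\times O_2$ of open $\sigma$-compact subgroups. By uniform continuity and the Kakutani–Kodaira theorem, $u$ factors through a second countable quotient $O_1/K_1\times O_2/K_2$, with each $K_i$ compact and normal. By (F2) and the first case, it lies in the Fourier algebra of that quotient. Hence $u\in A(G_1\times G_2)$. ∎

## 7. Proof of Theorem C

In this section bars denote quotients by $T$ or $\mathfrak t$.

**(a) $\Rightarrow$ (b).** A character of $B_0(G)$ that vanishes on $A(G)$ also vanishes on $A_r(G)$, which is impossible by (a). All other characters are point evaluations, since $A(G)$ is an ideal with spectrum $G$.

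**(b) $\Rightarrow$ (c).** Condition (b) says that $B_0(G)/A(G)$ is a radical Banach algebra. Averaging over $T$ shows that $B_0(\bar G)/A(\bar G)$ embeds in it isometrically. So we may assume that $T$ is trivial.

It is classical that $B_0(C)/A(C)$ is not radical when $C$ is non-compact abelian (see [KLU] and [Th, §4]). Suppose (c) fails. It suffices to find a closed non-compact abelian subgroup $C$ for which restriction $B_0(G)\to B_0(C)$ is onto.

If the centre is non-compact, it is such a subgroup [Gh, Theorem 4.4]. Otherwise the centre is finite and $\operatorname{Ad}G$ is not closed. By Malcev's theorem, an analytic subgroup is closed if it contains the closures of all its one-parameter subgroups. Hence there is a closed subgroup $C\cong\mathbb R$ of $G$ with $\operatorname{Ad}C$ relatively compact.

The commutator subgroup of a connected linear Lie group is closed in the ambient general linear group. So $G'=[G,G]$ is closed and $\operatorname{Ad}|_{G'}$ is proper. Therefore
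$$(\operatorname{Ad},q):G\to GL(\mathfrak g)\times G/G'$$
is proper, where $q$ is the quotient map. In particular, $q$ maps $C$ isomorphically onto a closed line, which is a direct factor of $G/G'$.

Extend $u\in B_0(C)$ to $\tilde u\in B_0(G/G')$. Choose $\psi\in A(GL(\mathfrak g))$ equal to $1$ on $\operatorname{Ad}C$. Then $(\psi\circ\operatorname{Ad})(\tilde u\circ q)$ lies in $B_0(G)$ and extends $u$.

**(c) $\Rightarrow$ (a).** Let $\pi$ be a separable $C_0$ representation in which $T$ acts by a character $\chi$. It suffices to exhaust $\pi$ by subrepresentations having a subregular tensor power, since their coefficients lie in $A_r(G)$.

Put $d=\dim G$, which we may assume positive, and fix an inner product on $\mathfrak g$. Let $N$ be the nilradical of $G$. Then $T\subseteq N$ and $N/T$ is simply connected.

*Step 1: simple ideals.* We recall a standard estimate, with a proof that allows infinite centre. Let $\sigma$ be a non-trivial irreducible representation of a connected non-compact simple Lie group $L$. Then, for some $n$, all smooth vectors satisfy
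$$|\langle\sigma(l)v,v'\rangle|\le n\|\operatorname{Ad}l\|^{-1/n}S_n(v)S_n(v').\tag{1}$$
Here $S_n(v)=\|(1-\sum X_i^2)^nv\|$ for a basis $(X_i)$ of $\mathfrak l$.

Indeed, let $H$ be a fundamental coweight of the restricted root system, and let $\mathfrak q$ be the sum of the negative eigenspaces of $\operatorname{ad}H$. The Harish-Chandra homomorphism to the centralizer of $H$ is finite. So there is a monic polynomial $p$ with $p(H)\in\mathfrak q\,U(\mathfrak l)$ modulo the ideal defined by the infinitesimal character of $\sigma$.

For $a$ in the closed positive chamber, put $f(t)=\langle\sigma(a\exp tH)v,v'\rangle$. Moving the elements of $\mathfrak q$ onto $v'$ gives $p(d/dt)f=O(e^{-t})$. Each derivative of $f$ is bounded, and tends to zero by the Howe–Moore theorem for $\sigma\otimes\bar\sigma$ on $\operatorname{Ad}L$. Integrating one linear factor of $p$ at a time gives $f=O(e^{-\delta t})$. The constants are independent of $a$ and are controlled by Sobolev norms. The Cartan decomposition now gives (1).

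Let $\mathfrak l$ be a non-compact simple ideal of $\mathfrak g$, with analytic subgroup $L$. Then $G=L\,C_G(L)$, and $\pi$ has no non-zero $L$-fixed vector. In the central decomposition of $\pi|_L$, the parts on which (1) holds with a given $n$ are $G$-invariant, and they exhaust $\pi$.

Pass to such a part for each $\mathfrak l$. Integrate (1), and note that $C_G(L)$ preserves $S_n$. We obtain $\delta>0$ such that every smooth vector $v$ and every simple ideal $\mathfrak l$ satisfy
$$|\langle\pi(g)v,v\rangle|\le C_v\|\operatorname{Ad}g|_{\mathfrak l}\|^{-\delta}.\tag{2}$$

*Step 2: the restriction of $\Pi=\pi^{\otimes d}$ to $N$ is subregular.* By Kirillov's theory, the spectral measure class of a representation of $N$ is the image of an $N$-quasi-invariant measure class on $\mathfrak n^*$. We use two known facts.

* Tensor products correspond to convolutions. This is the restriction theorem of [CG], applied to the diagonal in $N\times N$.
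* The class for $\operatorname{Ind}_T^N\chi$ is Lebesgue measure on $\mathfrak n_\chi^*$ [CGG].

Let the probability measure $\mu$ represent $\pi|_N$. It is $G$-quasi-invariant. So it is equivalent to $\int g_*\mu\,d\nu(g)$, where $\nu$ is a probability measure equivalent to Haar measure on $G$.

We claim that, for $Y\in\mathfrak n\setminus\mathfrak t$,
$$\mu\{\ell:\ell([\mathfrak g,Y])=0\}=0.\tag{3}$$
Since $\bar{\mathfrak g}$ has zero centre, there is $Y'\in[\mathfrak g,Y]\setminus\mathfrak t$. Let $\mathfrak j$ be the ideal it generates. The analytic function $g\mapsto(g\ell)(Y')$ has a null zero set unless $\ell\in\mathfrak j^\perp$. Also $\mu(\mathfrak j^\perp)=0$, because $\exp\mathfrak j$ is not relatively compact and $\pi$ is $C_0$. This proves (3).

Choose $\ell_1,\dots,\ell_d$ independently with law $\mu$. By (3), the spaces
$$\{Y\in\mathfrak n:\ell_i([\mathfrak g,Y])=0\text{ for }i\le j\}$$
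almost surely decrease strictly with $j$ until they reach $\mathfrak t$. So the analytic map
$$G^d\to\mathfrak n^*_{\chi^d},\qquad(g_i)\mapsto\sum_i g_i\ell_i,$$
is a submersion at the identity, and hence almost everywhere. It therefore sends $\nu^{\otimes d}$ to an absolutely continuous measure. Averaging over the $\ell_i$ shows that $\mu^{*d}$ is absolutely continuous, as required.

*Step 3: decay from the nilradical.* Call a vector $w_0$ of $\Pi$ *bounded* if
$$\int_N|\langle\Pi(n)w_0,u\rangle|^2dn\le C\|u\|^2\quad\text{for all }u.$$
By Step 2, bounded vectors are dense. Since $N$ is normal, $w=\Pi(f)w_0$ and all its derivatives are bounded when $f\in C_c^\infty(G)$. Such vectors $w$ are dense. Fix one.

All left-invariant derivatives of $F(n)=\langle\Pi(n)w,w\rangle$ lie in $L^2(N)$. The local Sobolev inequality gives $|F(n)|^2\le\int_{nU}\Phi$, with $0\le\Phi\in L^1(N)$ and $U$ a fixed compact neighbourhood of the identity.

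Let $X_0\in\mathfrak n$ with $\|\bar X_0\|=1$. Since $N/T$ is simply connected and nilpotent, $\exp(tX_0)U$ can meet $\exp(t'X_0)U$ only when $|t-t'|\le C$, with $C$ independent of $X_0$. Hence
$$\int_{\mathbb R}|F(\exp tX_0)|^2dt\le C\quad\text{uniformly in }X_0.\tag{4}$$

For $R\ge1$ define
$$w_R=\frac1R\int_0^R\Pi(\exp tX_0)w\,dt,\qquad u_R=-\int_0^R\Big(1-\frac tR\Big)\Pi(\exp tX_0)w\,dt.$$
Integration by parts gives $w=w_R+d\Pi(X_0)u_R$. By (4) and Cauchy–Schwarz, $\|w_R\|\le CR^{-1/4}$. Since $\operatorname{ad}X_0$ is nilpotent and of bounded norm, $u_R$ and its first derivatives have norm at most $CR^d$.

Now let $g\in G$ and $Y\in\mathfrak g$ with $\|Y\|\le1$. Write $\operatorname{Ad}(g)Y=X+X'$ with $X\in\mathfrak n$ and $X'\perp\mathfrak n$. Put
$$r(g,Y)=\frac{\|\bar X\|}{1+\|X'\|}.$$
Suppose $r(g,Y)\ge1$, and take $X_0=X/\|\bar X\|$. We have
$$\langle\Pi(g)w,d\Pi(X)u_R\rangle=-\langle\Pi(g)d\Pi(Y)w,u_R\rangle-\langle\Pi(g)w,d\Pi(X')u_R\rangle.$$
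It follows that
$$|\langle\Pi(g)w,w\rangle|\le C\big(R^{-1/4}+R^d/r(g,Y)\big).$$
Take $R=r(g,Y)^{1/(d+1)}$. With $r(g)=\max\{1,\sup_Yr(g,Y)\}$, we get
$$|\langle\Pi(g)w,w\rangle|\le C_w\,r(g)^{-1/(4d+4)}.\tag{5}$$

*Step 4: conclusion.* Let $|g|$ be the larger of the norms of $\operatorname{Ad}g^{\pm1}$ on $\bar{\mathfrak g}$. Let $m(g)$ be the maximum of $r(g^{\pm1})$ and the norms of $\operatorname{Ad}g^{\pm1}$ on the simple ideals of $\mathfrak g$. We claim that
$$|g|\le Cm(g)^3.\tag{6}$$

Taking $Y\in\mathfrak n$ shows that $g^{\pm1}$ have norm at most $m(g)$ on $\bar{\mathfrak n}$. The algebra $\mathfrak g/\mathfrak n$ is reductive, and $G$ acts trivially on its centre. Consider one of its simple factors, lifted to a Levi subalgebra.

If this factor acts trivially on $\bar{\mathfrak n}$, it acts trivially on $\operatorname{rad}\mathfrak g$, so it is a simple ideal of $\mathfrak g$. Otherwise it acts faithfully on a composition factor $W$ of $\bar{\mathfrak n}$. Since $\mathfrak n$ annihilates $W$, the factor of $\mathfrak g/\mathfrak n$ then embeds $G$-equivariantly in $\operatorname{End}W$.

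So the norm of $g$ on $\mathfrak g/\mathfrak n$ is at most $Cm(g)^2$. In Step 3 this gives $\|X'\|\le Cm(g)^2$ and $\|\bar X\|\le Cm(g)^3$. The same holds for $g^{-1}$, which proves (6).

The modulus of a diagonal coefficient is invariant under inversion. By (2), (5) and (6), the representation $\pi\otimes\Pi$ has a total set of vectors $v\otimes w$ whose diagonal coefficients are $O(|g|^{-\varepsilon})$, with a common $\varepsilon>0$.

By (c), the map $G\to GL(\bar{\mathfrak g})$ is proper. Thickening its image by a compact neighbourhood and applying Fubini's theorem gives
$$\operatorname{vol}_G\{|g|\le R\}\le C\operatorname{vol}_{GL(\bar{\mathfrak g})}\{x:\|x^{\pm1}\|\le CR\}\le C'R^c.$$
Hence some tensor power of $\pi\otimes\Pi=\pi^{\otimes(d+1)}$ has a total set of vectors with diagonal coefficients in $L^2(G)$. By Godement's theorem, continuous square-integrable positive definite functions lie in $A(G)$. So this tensor power is subregular, and (a) follows.

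**The conjecture.** Let $G$ be the identity component of a real linear algebraic group, and suppose it has compact centre. Then $T\cap[G,G]$ is finite. Since $G$ is connected, an element that is central modulo $T$ is therefore central. So $\bar G$ has finite centre. Its adjoint group is closed by algebraicity, so (c) holds.

The Mautner group $\mathbb C^2\rtimes\mathbb R$, where $t$ acts as $\operatorname{diag}(e^{it},e^{i\sqrt2t})$, has trivial centre. In particular it has no non-trivial nilpotent direct factor. Its adjoint group is not closed, so $A_r(G)$ is not dense in $B_0(G)$. ∎
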